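\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\uIsom}{\underline{\mathrm{Isom}}}
\newcommand{\uIsomext}{\underline{\mathrm{Isomext}}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\simto}{\xrightarrow{\ \sim\ }}

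\title[Homogeneous spaces with toral stabilizers]
{Homogeneous spaces with toral stabilizers: short proofs of two theorems of Gille and Lee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gille and Lee proved that a homogeneous space under a reductive group scheme,
with maximal tori as geometric stabilizers, is the embedding functor of a unique
oriented root datum. We give a short proof, in which the root datum is obtained by
descending the stabilizers. We also reprove their theorem that such a space has a
section when the group is quasi-split over a LG ring with infinite residue fields.
The argument is the same in all types and characteristics: the space contains a
torsor under the unipotent radical of a Borel subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field. Suppose that a $k$-variety $X$ is homogeneous under $\SL_n$,
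with maximal tori as geometric stabilizers. Must $X$ have a $k$-point? This
question of Levine is the starting point of the article \cite{GL} by Gille and
Lee. Their main result \cite[Th.~3.7]{GL} classifies such spaces under any
reductive group scheme $G$ over any scheme $S$. Each of them is one of the
oriented embedding functors $\fE(G,\Psi,v)$ introduced in \cite{L}, and it
determines the twisted root datum $\Psi$ and the orientation $v$.

The proof in \cite{GL}, which is the only one we know of, compares $X$ with a
reference space built from a quasi-split inner form of $G$. It relies on a
description of the automorphisms and the forms of a homogeneous space, on
pairings between orientations, and on the behaviour of embedding functors under
twisting by Weyl group torsors. Our proof (Theorem \ref{thm_main}) uses none of
these. Since the stabilizers are commutative, they are canonically isomorphic to
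one another, together with their roots. So they come from a single root datum
$\Psi$ over $S$, and each point of $X$ is by construction an embedding of $\Psi$.
Descending commutative stabilizers is an old device: the resulting torus is the
band of the gerbe attached to $X$ (Springer \cite{Sp}, Giraud \cite{Gir}; see also
Borovoi \cite{Bo}). What we add is that the roots descend with it and that this
gives the whole classification. The finiteness assumptions made in \cite{GL} turn
out to be unnecessary.

To answer Levine's question one also needs a point of $\fE(G,\Psi,v)$. For
quasi-split groups over a field, its existence is due to Gille \cite{Gi} and
Raghunathan \cite{Rg}. It is extended to LG rings with infinite residue fields in
\cite[Th.~5.6]{GL}, by means of Weil restriction of root data, isotypic
decompositions, versal torsors, Steinberg's cross section \cite{Ste}, and a
separate argument with hermitian forms in type $A_{2n}$. We replace all of this by
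one observation (Proposition \ref{prop_torsor}). Let $e$ be the sum of the simple
root vectors, let $\fb^-$ be the negative Borel subalgebra, and let $t$ be a
regular element in the Lie algebra of the torus of $\Psi$. Then the embeddings $f$
with $df(t)\in e+\fb^-$ form a torsor under a unipotent group, and this torsor is
trivial over an affine base. This gives Theorem \ref{thm_LG} and Corollary
\ref{cor_main}.

The affine space $e+\fb^-$ is Kostant's \cite{K1,K2}. In characteristic zero,
Kottwitz \cite{Ko} used Kostant's section to single out rational elements in the
regular semisimple stable classes of a quasi-split Lie algebra. The versions of
that section in positive or mixed characteristic \cite{Ri,AFV,BC} exclude some
small primes. We need neither the section nor the adjoint quotient. Once $e+\fb^-$
is pulled back to $X$, the torsor property follows from the Bruhat decomposition,
in every characteristic. Over $\mathbb{C}$ the underlying geometry is known from
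Kostant's study of Jacobi elements \cite{K3} and from the toric Hessenberg variety
of De Mari, Procesi and Shayman \cite[Th.~11]{DPS}.

No result of \cite{GL} or \cite{L} is used below. Sections \ref{sec_prelim} and
\ref{sec_emb} contain the complete proof of the classification and do not depend
on Section \ref{sec_LG}.

\medskip

\noindent{\bf Notation.}
Throughout, $S$ is a scheme and $G$ is a reductive $S$-group scheme. Sheaves are
fppf sheaves on $S$-schemes, and ``locally'' refers to the fppf topology. A
\emph{point} of a sheaf $X$ is an element of $X(S')$ for some $S$-scheme $S'$. We
write $\inn(g)$ for conjugation by $g$, and $\Phi(G,H)$ for the twisted root datum
of $G$ relative to a maximal torus $H$. We use two basic facts.

\smallskip

(a) Locally, $G$ has a maximal torus and any two maximal tori are conjugate
\cite[XII.1.7, XXII.2.3]{SGA3}.

\smallskip

(b) A maximal torus $H$ is its own centralizer, and conjugation identifies
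$N_G(H)/H$ with the Weyl group of $\Phi(G,H)$ \cite[XIX.2.8, XXII.3.4]{SGA3}.

\section{Preliminaries on homogeneous spaces}\label{sec_prelim}

A sheaf $X$ with a left action of $G$ is a \emph{homogeneous space} if it has
sections locally on $S$ and if any two points $x,y\in X(S')$ are locally conjugate
under $G$. We write $G_x\subset G_{S'}$ for the stabilizer of $x$. The definition
has two formal consequences.

\smallskip

(H1) A $G$-invariant morphism from $X$ to a sheaf $F$ is constant, with value an
element of $F(S)$. Indeed it agrees on any two $S'$-points, so its values on local
sections of $X$ glue.

\smallskip

(H2) An equivariant morphism $\varphi:X\to X'$ of homogeneous spaces such that
$G_{\varphi(x)}=G_x$ for all points $x$ is an isomorphism. Indeed it is locally the
identity of $G/G_x$.

\smallskip

We say that $X$ is \emph{toral} if $G_x$ is a maximal torus of $G_{S'}$ for every
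$S'$ and every $x\in X(S')$. For schemes, this can be tested on geometric fibers.

\begin{lemma}\label{lem_toral}
Let $X$ be a separated $S$-scheme which is homogeneous under $G$. If the
stabilizers in each geometric fiber $X_{\bar s}$ are maximal tori of $G_{\bar s}$,
then $X$ is toral.
\end{lemma}

\begin{proof}
The hypotheses are stable under base change, so it is enough to treat a point
$x\in X(S)$. The orbit map $\pi:G\to X$, $g\mapsto gx$, is an epimorphism of
sheaves. Hence some faithfully flat, locally finitely presented morphism $Y\to X$
factors through $\pi$. Then $Y$ is locally of finite type over $G$, hence over
$S$. As this property is fppf local on the source \cite[Tag 036O]{St}, $X$ is
locally of finite type over $S$. The section $x$ is therefore a finitely presented
closed immersion, and so is its pullback $G_x\to G$.

On each geometric fiber, $\pi$ is the quotient map by a closed subgroup, so it is
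flat. Since $G$ is flat and finitely presented over $S$ and $X$ is locally of
finite type, the fiberwise criterion \cite[Tag 039E]{St} shows that $\pi$ is flat.
Thus $G_x$ is an affine, flat, finitely presented $S$-group whose geometric fibers
are tori. Such a group is a torus \cite[X.4.9]{SGA3}, and $G_x$ is maximal because
its geometric fibers are.
\end{proof}

\begin{remark}\label{rem_separated}
In \cite{GL} it is also assumed that $S$ is locally noetherian or that $X$ is
locally of finite type, in order to apply \cite[VI.1.2]{R}. The proof above does
not need this. Even separatedness is automatic, by an argument of Raynaud (cf.\
\cite[VI$_{\mathrm B}$.5]{SGA3}). As $V$ runs over the affine open subschemes of
$X$, the smooth morphisms $G\times_S V\times_S V\to X\times_S X$,
$(g,y,z)\mapsto(gy,gz)$, are jointly surjective, because the geometric fibers of
$G$ are irreducible and act transitively. The diagonal of $X$ pulls back to the
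closed subscheme $G\times_S V$, so it is closed.
\end{remark}

\section{Embedding functors}\label{sec_emb}

\subsection{Root data and orientations}
A \emph{twisted root datum} $\Psi$ over $S$ \cite[XXII.1.9]{SGA3} is an $S$-torus
$T$, with character sheaf $\cM$, together with finite $S$-schemes of roots
$\cR\subset\cM$ and coroots $\cR^\vee\subset\cM^\vee$ and an isomorphism
$\cR\simto\cR^\vee$, subject to the axioms of a root datum. We regard an
isomorphism of twisted root data as an isomorphism of the underlying tori which
respects roots and coroots. (The convention of \cite{GL} is the transposed one.)

Suppose that $\Psi$ and $G$ have the same type at every geometric point of $S$.
The sheaf $\fE(G,\Psi)$ has as $S'$-points the closed embeddings
$f:T_{S'}\to G_{S'}$ onto a maximal torus $H$ which induce an isomorphism
$\Psi_{S'}\simto\Phi(G_{S'},H)$. The group $G$ acts on it by
$g\cdot f=\inn(g)\circ f$.

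If $H$ is a maximal torus of $G$, then $\uIsomext(G,\Psi)$ is the quotient of
$\uIsom(\Psi,\Phi(G,H))$ by the Weyl group of $\Phi(G,H)$. By (a) and (b),
conjugation identifies canonically the quotients attached to different tori, and
this defines $\uIsomext(G,\Psi)$ by descent when $G$ has no maximal torus. Sending
an embedding to its class gives a morphism
\[
o:\fE(G,\Psi)\longrightarrow\uIsomext(G,\Psi),
\]
which is $G$-invariant by construction. An \emph{orientation} is an element
$v\in\uIsomext(G,\Psi)(S)$, and $\Psi$ is \emph{admissible} for $G$ if there is
one. The \emph{oriented embedding functor} is the fiber
\[
\fE(G,\Psi,v)=o^{-1}(v).
\]
An isomorphism $(\Psi,v)\simto(\Psi',v')$ is an isomorphism
$\theta:\Psi\simto\Psi'$ such that composition with $\theta$ carries $v'$ to $v$.

The next lemma is part of \cite[Th.~1.6]{L}. We include the proof.

\begin{lemma}\label{lem_hom}
The sheaf $\fE(G,\Psi,v)$ is a toral homogeneous space. The stabilizer of a point
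$f$ is the image of $f$.
\end{lemma}

\begin{proof}
Locally $G$ has a maximal torus $H$ and $v$ lifts to an isomorphism
$\Psi\simto\Phi(G,H)$, so there are local sections. Given two points, we may assume
by (a), after localizing and conjugating, that they have the same image $H$. Having
the same class $v$, they then differ by an element of the Weyl group, which locally
comes from $N_G(H)$ by (b). Finally, the stabilizer of $f$ is the centralizer of its
image, and (b) applies again.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm_main}
Let $X$ be a separated $S$-scheme, homogeneous under $G$, whose geometric
stabilizers are maximal tori. More generally, let $X$ be any toral homogeneous
space under $G$.

\smallskip

\noindent{\rm(1)} There is a $G$-equivariant isomorphism $X\simto\fE(G,\Psi,v)$
for some admissible twisted root datum $\Psi$ and some orientation $v$.

\smallskip

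\noindent{\rm(2)} Any two pairs $(\Psi,v)$ with this property are isomorphic.
\end{theorem}

\begin{proof}
By Lemma \ref{lem_toral}, $X$ is toral in both cases. For $x\in X(S')$ we put
$\Phi_x=\Phi(G_{S'},G_x)$.

\smallskip

\noindent(1) Let $x,y\in X(S')$. Locally $y=gx$, and $\inn(g)$ maps $\Phi_x$
isomorphically onto $\Phi_y$. The element $g$ is unique up to right multiplication
by $G_x$. Since $G_x$ is commutative, the isomorphism does not depend on $g$. So
these local isomorphisms glue to
\[
c_{y,x}:\Phi_x\simto\Phi_y .
\]
The $c_{y,x}$ commute with base change and satisfy
$c_{z,y}\circ c_{y,x}=c_{z,x}$.

Choose a cover $(S_i)$ of $S$ and points $x_i\in X(S_i)$. The $c_{x_j,x_i}$ form a
descent datum on the $\Phi_{x_i}$. It is effective, because tori and finite schemes
are affine, morphisms of sheaves glue, and the axioms of a root datum are local. We
obtain a twisted root datum $\Psi$ over $S$, of the same type as $G$, and
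isomorphisms $f_i:\Psi_{S_i}\simto\Phi_{x_i}$ with $f_j=c_{x_j,x_i}\circ f_i$. For
any $x\in X(S')$, the maps $c_{x,x_i}\circ f_i$ glue to an isomorphism
$f_x:\Psi_{S'}\simto\Phi_x$, and
\[
f_{gx}=c_{gx,x}\circ f_x=\inn(g)\circ f_x \qquad\text{for all } g\in G(S').
\]
In other words, $x\mapsto f_x$ is an equivariant morphism $X\to\fE(G,\Psi)$.

By (H1), the invariant morphism $x\mapsto o(f_x)$ is constant. Its value is an
orientation $v$. So $\Psi$ is admissible and $X$ maps to $\fE(G,\Psi,v)$. By Lemma
\ref{lem_hom}, the target is homogeneous and the stabilizer of $f_x$ is its image
$G_x$. By (H2), the map is an isomorphism.

\smallskip

\noindent(2) Let $x\mapsto f'_x$ be an equivariant isomorphism
$X\simto\fE(G,\Psi',v')$. The stabilizer of $f'_x$ is $G_x$, so by Lemma
\ref{lem_hom} $f'_x$ is an isomorphism $\Psi'_{S'}\simto\Phi_x$. The morphism
\[
X\longrightarrow\uIsom(\Psi,\Psi'),\qquad x\longmapsto (f'_x)^{-1}\circ f_x,
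\]
is $G$-invariant. By (H1) it is constant, with value an isomorphism
$\theta:\Psi\simto\Psi'$ over $S$. Since $f'_x\circ\theta=f_x$, composition with
$\theta$ carries $v'$ to $v$.
\end{proof}

\section{The quasi-split case}\label{sec_LG}

\subsection{Quasi-split groups}
In this section $G$ is quasi-split, that is, it has a quasi-pinning
\cite[XXIV.3.9]{SGA3}. This provides a maximal torus $H$, a Borel subgroup
$B\supset H$, and a global section $e$ of $\fg=\Lie(G)$ with the following
property. Locally, where $(G,H)$ is split and $B$ corresponds to a set $\Delta$ of
simple roots, we have
\[
e=\sum_{\alpha\in\Delta}e_\alpha,\qquad\text{with $e_\alpha$ a generator of }\fg_\alpha .
\]
Let $B^-\supset H$ be the opposite Borel subgroup, and let $U$ and $U^-$ be the
unipotent radicals of $B$ and $B^-$. Lie algebras are denoted by the corresponding
gothic letters and are viewed as sheaves. We use two more standard facts.

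\smallskip

(c) In the split case, $U$ and $U^-$ are, as schemes, the products of their root
groups in any order, and multiplication $U^-\times_S U\times_S H\to G$ is an open
immersion, whose image is the \emph{big cell} \cite[Th.~5.1.13]{C}.

\smallskip

(d) If $S$ is affine, every $U^-$-torsor over $S$ is trivial
\cite[XXVI.2.2]{SGA3}. The reason is that $U^-$ is an iterated extension of vector
groups.

\smallskip

If $T$ is the torus of a twisted root datum, a section $t$ of $\Lie(T)$ is called
\emph{regular} if $d\alpha(t)$ is invertible for every locally defined root
$\alpha$.

\subsection{A unipotent torsor}
Part (2) of the following lemma is classical, see \cite[\S 13.3]{J}. It is also
used to pass from $h$ to $h+e$ in \cite[proof of Th.~3.2.2]{Ri}.

\begin{lemma}\label{lem_bruhat}
Suppose that $(G,H,B)$ is split, and let $h\in\fh(S)$ be regular.

\smallskip

\noindent{\rm(1)} The adjoint action of $U^-$ preserves $e+\fb^-$.

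\smallskip

\noindent{\rm(2)} The map $u\mapsto\Ad(u)h$ is an isomorphism $U\simto h+\fu$. In
particular $\Ad(u_0)h=h+e$ for a unique $u_0\in U(S)$.

\smallskip

\noindent{\rm(3)} A point $g\in G(S')$ satisfies $\Ad(g)h\in e+\fb^-$ if and only
if $g\in U^-(S')\,u_0\,H(S')$.
\end{lemma}

\begin{proof}
(1) If $u$ lies in the root group of $\beta$ and $y$ has weight $\gamma$, then
$\Ad(u)y-y$ is a sum of vectors of weights $\gamma+m\beta$ with $m\geq1$. For
$\beta<0$ and $\gamma$ of height at most $1$, these weights have height at most
$0$, so the vectors lie in $\fb^-$.

\smallskip

\noindent(2) Since $B$ acts trivially on $\fb/\fu$, we have $\Ad(u)h-h\in\fu$.
Choosing generators of the root spaces gives coordinates on $\fu$ and, by (c),
coordinates $(z_\alpha)_{\alpha>0}$ on $U$. The map $u\mapsto\Ad(u)h-h$ commutes
with conjugation by $H$. So its $\alpha$-coordinate is a combination of monomials
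$z_{\beta_1}\cdots z_{\beta_m}$ with $\beta_1+\dots+\beta_m=\alpha$. Its
differential at $1$ is $y\mapsto[y,h]$. The $\alpha$-coordinate is therefore
\[
-d\alpha(h)\,z_\alpha+\bigl(\text{a polynomial in the $z_\beta$ with $\beta$ of smaller height}\bigr).
\]
As the $d\alpha(h)$ are units, the map can be inverted by induction on the height.

\smallskip

\noindent(3) The condition is sufficient by (1). Conversely, assume that
$\Ad(g)h\in e+\fb^-$. We claim that $g$ lies in the big cell. As the big cell is
open, we may check this when $S'$ is the spectrum of an algebraically closed field.
By the Bruhat decomposition, $g=u^-nb$ with $u^-\in U^-$, $n\in N_G(H)$ and
$b\in B$. By (1), the element $\Ad(nb)h$ lies in $e+\fb^-$, so it has a nonzero
component in every simple root space. It also lies in $\Ad(n)\fb$. Hence every
simple root is a root of $nBn^{-1}$. This forces $n\in H$ and proves the claim.

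For arbitrary $S'$ we can now write $g=u^-ua$ with $u^-\in U^-(S')$, $u\in U(S')$
and $a\in H(S')$. By (1) and (2), and since $\fg=\fb^-\oplus\fu$,
\[
\Ad(u)h\in(e+\fb^-)\cap(h+\fu)=\{h+e\}.
\]
Thus $u=u_0$.
\end{proof}

\begin{proposition}\label{prop_torsor}
Let $\Psi$ be an admissible twisted root datum with torus $T$, let $v$ be an
orientation, and let $t\in\Lie(T)(S)$ be regular. Then the subsheaf
\[
Y=\{\,f\in\fE(G,\Psi,v)\ :\ df(t)\in e+\fb^-\,\}
\]
is a torsor under $U^-$.
\end{proposition}

\begin{proof}
The assertion is local. By (a) and Lemma \ref{lem_hom}, we may assume that
$(G,H,B)$ is split and that $\fE(G,\Psi,v)$ has a section $f_0$ with image $H$.
Then $h=df_0(t)$ is regular, and $g\mapsto g\cdot f_0$ identifies $G/H$ with
$\fE(G,\Psi,v)$. The differential of $g\cdot f_0$ sends $t$ to $\Ad(g)h$. So Lemma
\ref{lem_bruhat}(3) says that $Y=U^-u_0H/H$, and $U^-$ acts simply transitively on
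this sheaf by (c).
\end{proof}

\subsection{Sections over a LG ring}
A ring $R$ is a \emph{LG ring} if a polynomial in $R[z_1,\dots,z_n]$ takes a unit
value on $R^n$ as soon as it takes a nonzero value on $(R/\fm)^n$ for every maximal
ideal $\fm$. Semilocal rings are examples. The LG rings with infinite residue
fields are the rings said to satisfy the \emph{primitive criterion} in
\cite{EG,GL}.

\begin{theorem}\label{thm_LG}
Let $R$ be a LG ring whose residue fields $R/\fm$ are infinite, and let $G$ be
quasi-split over $S=\Spec(R)$. Then $\fE(G,\Psi,v)$ has an $S$-point for every
admissible $\Psi$ and every orientation $v$.
\end{theorem}

\begin{proof}
The center $Z$ of $G$ lies in every maximal torus. So $\fE(G,\Psi,v)$ is a toral
homogeneous space under the quasi-split adjoint group $G/Z$. By Theorem
\ref{thm_main} it is an oriented embedding functor for $G/Z$, and we may assume
that $G$ is adjoint. By Proposition \ref{prop_torsor} and (d), it is then enough to
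find a regular element in the finitely generated projective $R$-module
$\ft=\Lie(T)$.

The product $\delta=\prod_\alpha d\alpha$ over all roots is defined locally and
does not depend on their order. So it is a polynomial function on $\ft$ defined
over $R$, and $t$ is regular if and only if $\delta(t)$ is a unit. Choose
generators $t_1,\dots,t_n$ of $\ft$ and put
\[
P=\delta(z_1t_1+\dots+z_nt_n)\in R[z_1,\dots,z_n].
\]
In an adjoint root datum, every root belongs to a basis of the character lattice,
namely a suitable system of simple roots. Hence no $d\alpha$ vanishes on a
geometric fiber of $\ft$, and $P$ is nonzero modulo every maximal ideal $\fm$.
Since $R/\fm$ is infinite, $P$ takes a nonzero value on $(R/\fm)^n$. Since $R$ is a
LG ring, $P$ takes a unit value on $R^n$.
\end{proof}

We recover \cite[Cor.~5.8]{GL}, and with it the positive answer to Levine's
question over infinite fields. Over a finite field, every homogeneous space under a
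connected group has a rational point by Lang's theorem.

\begin{corollary}\label{cor_main}
Let $S$ and $G$ be as in Theorem \ref{thm_LG}. Every $S$-scheme $X$ which is
homogeneous under $G$, with maximal tori as geometric stabilizers, is equivariantly
isomorphic to the quotient of $G$ by a maximal $S$-torus.
\end{corollary}

\begin{proof}
The scheme $X$ is separated by Remark \ref{rem_separated}. Theorems \ref{thm_main}
and \ref{thm_LG} give a point $x\in X(S)$. Then $X\cong G/G_x$, and $G_x$ is a
maximal torus by Lemma \ref{lem_toral}.
\end{proof}

\begin{remark}
Theorem \ref{thm_LG} and Corollary \ref{cor_main} remain true for any LG ring such
that each $R/\fm$ has at least $N$ elements, where $N$ is the number of positive
roots of $G$ at $\fm$. Indeed the non-regular elements of $\ft/\fm\ft$ form a union
of at most $N$ proper subspaces, and a vector space over a field with $q$ elements
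is not a union of $q$ or fewer proper subspaces.
\end{remark}

\end{document}
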